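\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
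\newcommand{\yy}{\mathbf y}
\newcommand{\un}{\mathrm{un}}

\begin{document}

\begin{center}
{\Large\sc Minors fixing a submatrix and the linear type property of hyperplane arrangements}
\footnotetext{Mathematics Subject Classification (2020). Primary 13A30, 13D02, 13H10; Secondary 13C40, 14N20, 32S22.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $J$ be generated by $d$ of the maximal minors of a Hilbert--Burch matrix over a polynomial ring in $d$ variables. With no hypothesis on the rows that these minors fix, we prove that $J$ is of linear type if and only if it satisfies $G_\infty$ and its symmetric algebra is Cohen--Macaulay. Given $G_\infty$, the property can be read off one general residual intersection, or off the symmetric powers of order at most $d-2$.
This extends a theorem of Lira, Oliveira, Ramos and Simis, and it characterizes the hyperplane arrangements for which the linear type conjecture of Burity, Simis and Toh\v{a}neanu holds. In rank four and characteristic zero they are exactly the tame arrangements, and we show that they cannot be recognized from the intersection lattice. In every rank at least five they include arrangements that are not tame.
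\end{abstract}

\section*{Introduction}

Let $R=k[x_1,\ldots,x_d]$ and let $I\subset R$ be a homogeneous perfect ideal of codimension two. Split its $n\times(n-1)$ Hilbert--Burch matrix into a block $\Phi_1$ with $d$ rows and a block $\Phi_2$ with $n-d$ rows. This paper is about the ideal $J\subset I$ generated by the $d$ maximal minors that fix $\Phi_2$, and about when its symmetric and Rees algebras coincide.

Lira, Oliveira, Ramos and Simis (\cite[Theorem 3.9(c)]{LORS}) proved that if $\Phi_2$ is linear and $\Ht I_{n-d}(\Phi_2)=d$, then $J$ is of linear type if and only if $I$ satisfies $G_d$. Their application is to a central arrangement of $n$ hyperplanes with defining form $F$, where $I$ is generated by the $(n-1)$-fold products of the linear factors and $J=J_F$ is the Jacobian ideal. Burity, Simis and Toh\v{a}neanu (\cite{BST}) had conjectured that $J_F$ is always of linear type and had treated rank three. The generic case is \cite[Theorem 3.10]{LORS}. The height hypothesis is restrictive: it says that $I/J$ has finite length, and for $d\geq 3$ this fails as soon as three hyperplanes meet in codimension two.

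Beyond that case, one has a sufficient condition and an obstruction. Herzog, Simis and Vasconcelos (\cite{HSV}) showed that $G_\infty$ and sliding depth imply linear type. The counterpart for arrangements is Walther's theorem that a tame complex arrangement has a Jacobian ideal of linear type (\cite{Wal}), which was preceded by a similar result of Cohen, Denham, Falk and Varchenko on the logarithmic ideal (\cite{CDFV}). In the other direction, Nasrollah Nejad and Simis (\cite{NS}) disproved the conjecture in every rank $\geq 4$, by means of a Pfaffian attached to resolutions with Betti numbers $1,4,4,1$. An arrangement for which the $D$-module analogue fails appears already in \cite{Wal}. Our aim is to give conditions that are both necessary and sufficient.

The sections are as follows.

Section 2 contains the main theorem. Both hypotheses on $\Phi_2$ are dropped, and we use only that the syzygies of $J$ factor through a matrix with entries in the irrelevant ideal. The central point is that, for such an ideal, linear type \emph{forces} the symmetric algebra to be Cohen--Macaulay. Two finite tests follow. Granted the necessary condition $G_\infty$, the ideal $J$ is of linear type if and only if a general $(d-1)$-residual intersection is saturated, and if and only if $\Sym^j(J)\simeq J^j$ for $j\leq d-2$.

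Section 3 compares linear type with conditions on the Koszul cycles. For $d\leq 5$ it is equivalent to the vanishing of at most two Ext modules. For $d=4$ and $\Ht J=2$ the condition is that the unmixed part of $J$ be Cohen--Macaulay.

Section 4 deals with arbitrary arrangements, under the assumption $\operatorname{char}k\nmid n$ of the conjecture. In rank four, and in the characteristics where $G_\infty$ holds, we obtain the converse of Walther's theorem. Two arrangements built from the Petersen graph then show that linear type is not a combinatorial property. In rank five the converse fails, for an arrangement of twenty hyperplanes. This example also answers in the negative the question whether an arrangement with prime logarithmic ideal must be tame (see \cite[Section 4]{KKMSW}). We do not determine the equations of the Rees algebra when linear type fails.

The main results are Theorem~\ref{main}, Theorem~\ref{cycles}, Theorem~\ref{arr}, Theorem~\ref{petersen} and Theorem~\ref{nontame}.

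\section{Notation}\label{notation}

Throughout, $k$ is an infinite field, $R=k[x_1,\ldots,x_d]$ is standard graded with $d\geq 2$, $\fm=(x_1,\ldots,x_d)$, and $M^*=\Hom_R(M,R)$. Let $J=(f_1,\ldots,f_d)$ be a nonzero ideal generated by $d$ forms, possibly of different degrees, with syzygy matrix $\varphi$. Set
$$B=R[y_1,\ldots,y_d],\qquad \cS=\Sym_R(J)=B/I_1(\yy\cdot\varphi).$$
Let $\cT$ be the $R$-torsion of $\cS$. Then $\cS/\cT$ is the Rees algebra of $J$, a domain of dimension $d+1$, and $J$ is \emph{of linear type} if $\cT=0$.

For symmetric algebras and their modules, \emph{degree} refers to the grading in which $R$ sits in degree zero. These objects also inherit a grading from $R$. A suitable combination of the two gives every variable positive weight, so vanishing and Cohen--Macaulayness may be tested at the ideal of all the variables.

The ideal $J$ satisfies $G_\infty$ if $\mu(J_P)\leq\Ht P$ for all primes $P\supset J$. An ideal of linear type satisfies $G_\infty$, because $\mu(J_P)$ is then the analytic spread of $J_P$.

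\begin{Lemma}\label{dim}
Suppose that $J$ satisfies $G_\infty$. Then every finitely generated $\cS$-module that is $R$-torsion has dimension at most $d$, hence grade at least $d$ over $B$. In particular, $\dim\cS=d+1$.
\end{Lemma}
\begin{proof}
If $Q$ lies in the support of such a module, then $P=Q\cap R\neq 0$. The fiber of $\cS$ over $P$ is a polynomial ring in $\mu(J_P)\leq \Ht P$ variables. Counting transcendence degrees gives $\dim\cS/Q\leq\dim R/P+\mu(J_P)\leq d$. For the last assertion, apply this to $\cT$.
\end{proof}

Let $Z_p\subset\bigwedge^pR^d$ be the module of $p$-cycles in the Koszul complex of $f_1,\ldots,f_d$. It is reflexive of rank $\binom{d-1}{p}$, so $Z_0=R$, $Z_{d-1}\simeq R$ and $Z_d=0$. Off $V(J)$, the module $Z_1$ is a direct summand of $R^d$ and $Z_p=\bigwedge^pZ_1$. Since reflexive modules are determined in codimension one,
\begin{equation}\label{hull}
\textstyle Z_p\simeq(\bigwedge^pZ_1)^{**}\quad\text{and}\quad Z_{d-2}\simeq Z_1^*\qquad\text{if }\Ht J\geq2.
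\end{equation}

The \emph{approximation complex} of \cite{HSV} is the differential graded subalgebra
$$\cZ:\quad 0\to Z_{d-1}\otimes_R B(1-d)\to\cdots\to Z_1\otimes_R B(-1)\to B\to 0$$
of the Koszul complex of $y_1,\ldots,y_d$ over $B$. One has $H_0(\cZ)=\cS$, and each $H_i(\cZ)$ is a finitely generated $\cS$-module. For $i>0$ it is $R$-torsion, because locally off $V(J)$ the complex $\cZ$ is the Koszul complex of $d-1$ independent linear forms. When the first argument is a complex, Ext means hyper-Ext, and $M[p]$ is the module $M$ placed in homological position $p$.

\section{Ideals with factorable syzygies}

\subsection{Basic setup}

\begin{Definition}\label{factor}
The ideal $J$ has \emph{factorable syzygies} if there are a graded free module $G$ of finite rank, a graded submodule $W\subset G$ and a homogeneous map $\Phi:G\to R^d$ such that $\Phi(G)\subset\fm R^d$ and $\Phi$ maps $W$ isomorphically onto $Z_1$.
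\end{Definition}

\begin{Example}[Minors fixing a submatrix]\label{HB}
Let $n>d$ and let
$$\phi=\left[\begin{matrix}\,\Phi_1\,\\ \hline \,\Phi_2\,\end{matrix}\right]$$
be a homogeneous $n\times(n-1)$ matrix with entries in $\fm$, where $\Phi_1$ has $d$ rows. Assume that $I=I_{n-1}(\phi)$ has height two. Let $f_1,\ldots,f_n$ be the signed maximal minors and put $J=(f_1,\ldots,f_d)$. By the Hilbert--Burch theorem, $\phi$ is injective and its image is the syzygy module of $f_1,\ldots,f_n$. Hence the syzygies of $f_1,\ldots,f_d$ are the vectors $\Phi_1w$ with $\Phi_2w=0$, and $w$ is unique (cf.\ \cite{AS} and \cite[Proposition 3.1]{LORS}). Thus $J$ has factorable syzygies, with $\Phi=\Phi_1$ and $W=\ker\Phi_2$.
\end{Example}

\begin{Example}[Gradient ideals]
Let $F$ be a form that each variable divides exactly once, and let $f_i=\partial F/\partial x_i$. Reducing a syzygy $\sum a_jf_j=0$ modulo $x_i$ shows that $x_i$ divides $a_i$. So the syzygies are factorable, with $\Phi=\operatorname{diag}(x_1,\ldots,x_d)$.
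\end{Example}

For the rest of Sections 2 and 3, assume that $J$ has factorable syzygies, and fix $G$, $W$ and $\Phi$. Let $z_1,\ldots,z_r$ be a homogeneous basis of $G$ and set
$$B'=\Sym_R(G)=R[z_1,\ldots,z_r],\qquad \cS'=\Sym_R(G/W)=B'/WB'.$$
The module $G/W$ has rank $r-d+1$, so $\cS'$ modulo its $R$-torsion is a domain of dimension $r+1$. The map $\Phi$ induces a homomorphism of $R$-algebras $B'\to B$ that sends each $z_i$ to a linear form $\Phi(z_i)\in\fm B$.

\subsection{A deformation of the symmetric algebra}

Let $A=\cS'[y_1,\ldots,y_d]$ and $u_i=z_i-\Phi(z_i)\in A$. Write $A^{(i)}=A/(u_1,\ldots,u_i)$ and let $\cT^{(i)}$ be its $R$-torsion. Since $\Phi(W)=Z_1$, we have $A^{(r)}=\cS$ and $\cT^{(r)}=\cT$.

The next lemma adapts the classical argument that a local ring with a prime ideal of the principal class is a domain (\cite{Dav}).

\begin{Lemma}\label{descent}
For $0\leq i<r$, the annihilator of $u_{i+1}$ in $A^{(i)}$ is contained in $\cT^{(i)}$, and $\cT^{(i)}/u_{i+1}\cT^{(i)}$ embeds in $\cT^{(i+1)}$.
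\end{Lemma}
\begin{proof}
Let $L$ be the fraction field of $R$. Then $A\otimes_RL$ is a polynomial ring over $L$ in $(r-d+1)+d=r+1$ variables. Its quotient by the $r$ linear forms $u_i$ is $\cS\otimes_RL$, a polynomial ring in one variable. So these forms are linearly independent over $L$. It follows that $u_{i+1}$ is a nonzero element of the domain $A^{(i)}\otimes_RL$, hence is regular on the subring $A^{(i)}/\cT^{(i)}$. Both assertions now follow from the snake lemma for multiplication by $u_{i+1}$ on
$0\to\cT^{(i)}\to A^{(i)}\to A^{(i)}/\cT^{(i)}\to0$.
\end{proof}

Let $\mathbb F'$ be the minimal bigraded free resolution of $\cS'$ over $B'$, and put
$$\mathbb F=\mathbb F'\otimes_{B'}B.$$
Then $H_0(\mathbb F)=\cS$, and the differentials of $\mathbb F$ have entries in $\fm B$.

\begin{Proposition}\label{deform}
With this notation:
\begin{enumerate}
\item[{\rm(i)}] If $\cT_{\fm B}=0$, then $\cS'$ is a Cohen--Macaulay domain.
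\item[{\rm(ii)}] Suppose that $\cT_j=0$ for all $j\leq m$. Then, for $0\leq j\leq m$, the degree $j$ strand of $\mathbb F$ is the minimal free resolution of $J^j$ over $R$. Moreover, for $i\geq d$ the module $\mathbb F_i$ has no basis element of degree $\leq m$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) Let $\mathfrak M=(\fm,z_1,\ldots,z_r)\cS'$ and $\fq=\mathfrak MA$. The prime $\fq$ contains every $u_i$, and its image in $\cS$ is $\fm\cS$. By Lemma~\ref{descent}, Nakayama's lemma and descending induction, $\cT^{(i)}_\fq=0$ for all $i$. Hence $u_1,\ldots,u_r$ is a regular sequence on $A_\fq$. The quotient $\cS_{\fm B}$ is $R$-torsion-free, so $x_1$ is regular on it. Therefore $\depth A_\fq\geq r+1$.

The local map $\cS'_{\mathfrak M}\to A_\fq$ is flat and its closed fiber is a field. Thus $\depth\cS'_{\mathfrak M}\geq r+1$. Since $\cT^{(0)}_\fq=0$, the ring $\cS'$ is $R$-torsion-free, so it is a domain of dimension $r+1$. This proves (i).

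(ii) By Lemma~\ref{descent}, if $\cT^{(i+1)}$ vanishes in degrees $\leq m$ then $\cT^{(i)}_j=u_{i+1}\cT^{(i)}_{j-1}$ for $j\leq m$, and so $\cT^{(i)}$ vanishes in these degrees too. Consequently each $u_{i+1}$ is injective on $A^{(i)}_j$ for $j\leq m$. The usual exact sequences of Koszul homology give $H_p(u_1,\ldots,u_r;A)_j=0$ for $p>0$ and $j\leq m$.

The elements $z_i-\Phi(z_i)$ form a regular sequence in $B'[\yy]$ with quotient $B$. Hence
$$H_p(\mathbb F)=\Tor_p^{B'[\yy]}(A,B)=H_p(u_1,\ldots,u_r;A).$$
So for $j\leq m$ the degree $j$ strand of $\mathbb F$ resolves $\cS_j=J^j$. It is minimal because its entries lie in $\fm$. Since $\pd_RJ^j\leq d-1$, it vanishes in homological positions $\geq d$.
\end{proof}

\subsection{A role of the approximation complex}

Let $\mathcal K$ be the kernel of the augmentation $\cZ\to\cS$. Its homology is $H_i(\cZ)$ in positions $i\geq1$, and is zero elsewhere.

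\begin{Proposition}\label{approx}
Suppose that $J$ satisfies $G_\infty$.
\begin{enumerate}
\item[{\rm(i)}] The natural map $\Ext^d_B(\cS,B)\to\Ext^d_B(\cZ,B)$ is an isomorphism.
\item[{\rm(ii)}] If $\Ext^{d-p}_R(Z_p,R)=0$ for $2\leq p\leq d-2$, then $\Ext^d_B(\cZ,B)=0$. In any case, the component of degree $2-d$ of $\Ext^d_B(\cZ,B)$ is $\Ext^2_R(Z_{d-2},R)$.
\item[{\rm(iii)}] If $P\subset R$ is a prime with $\pd(Z_p)_P\leq d-p$ for $0\leq p\leq d-1$, then $\cZ\otimes_RR_P$ is acyclic.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) By Lemma~\ref{dim}, $\Ext_B^{j-i}(H_i(\cZ),B)=0$ for $i\geq1$ and $j\leq d$. Hence $\Ext^j_B(\mathcal K,B)=0$ for $j\leq d$, and the long exact sequence gives the assertion.

(ii) Filtering $\cZ$ by its terms yields a spectral sequence
$$E_1^{p,i}=\Ext^i_R(Z_p,R)\otimes_RB(p)\ \Longrightarrow\ \Ext_B^{p+i}(\cZ,B).$$
The terms $E_1^{p,d-p}$ with $p=0,1,d-1$ vanish, since $Z_0$ and $Z_{d-1}$ are free and $\pd Z_1\leq d-2$. This gives the first assertion. In degree $2-d$ only the columns $p=d-2$ and $p=d-1$ can be nonzero, and the latter is concentrated in $i=0$. This gives the second.

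(iii) By iterated mapping cones, $\cZ\otimes_RR_P$ is quasi-isomorphic to a complex of finite free $R_P[\yy]$-modules in positions $0,\ldots,d$. Suppose that its higher homology is nonzero, and localize at a minimal prime $Q$ of the support of that homology. By Lemma~\ref{dim}, $\depth B_Q\geq d$. The acyclicity lemma (\cite{PS}) says that a finite free complex over a local ring is acyclic if its length is at most the depth of the ring and its higher homology has finite length. This is a contradiction.
\end{proof}

\subsection{The main theorem}

For $0\neq\lambda\in k^d$ put $\mathfrak b_\lambda=I_1(\lambda\cdot\varphi)\subset R$. If $g_1,\ldots,g_{d-1}$ span the combinations $\sum c_if_i$ with $c\in k^d$ and $\sum c_i\lambda_i=0$, then $J/(g_1,\ldots,g_{d-1})\simeq R/\mathfrak b_\lambda$. Thus $\mathfrak b_\lambda=(g_1,\ldots,g_{d-1}):J$.

\begin{Theorem}\label{main}
Let $J=(f_1,\ldots,f_d)\subset k[x_1,\ldots,x_d]$ have factorable syzygies. For instance, $J$ may be any ideal of minors fixing a submatrix as in {\rm Example~\ref{HB}}. If $J$ does not satisfy $G_\infty$, it is not of linear type. If it does, the following are equivalent:
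\begin{enumerate}
\item[{\rm(a)}] $J$ is of linear type.
\item[{\rm(b)}] $\cS=\Sym_R(J)$ is Cohen--Macaulay.
\item[{\rm(c)}] $\cS'=\Sym_R(G/W)$ is Cohen--Macaulay.
\item[{\rm(d)}] $\mathfrak b_\lambda:\fm=\mathfrak b_\lambda$ for general $\lambda\in k^d$.
\item[{\rm(e)}] $\Sym_R^j(J)\to J^j$ is an isomorphism for all $j\leq d-2$.
\item[{\rm(f)}] $\Ext^d_B(\cZ,B)=0$.
\end{enumerate}
When they hold, the Rees algebra of $J$ is Cohen--Macaulay and $\cS'$ is a domain.
\end{Theorem}
\begin{proof}
The first assertion was noted in Section~\ref{notation}. Assume $G_\infty$ and consider the auxiliary condition
\begin{center}
$(*)$\quad $\fm B$ is not an associated prime of $\cS$.
\end{center}

(a) $\Rightarrow(*)$ is clear, since $\cS$ is then $R$-torsion-free.

$(*)\Rightarrow$ (c). By Lemma~\ref{dim}, $\dim\cT\leq d=\dim B/\fm B$. If $\cT_{\fm B}$ were nonzero, then $\fm B$ would be a minimal prime of $\cT$, hence associated to $\cS$. So Proposition~\ref{deform}(i) applies. It also shows that $\cS'$ is a domain.

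(c) $\Rightarrow$ (b). The ring $A$ is Cohen--Macaulay of dimension at least $r+1+d$, while $A/(u_1,\ldots,u_r)=\cS$ has dimension $d+1$. Hence the homogeneous elements $u_1,\ldots,u_r$ form a regular sequence, and $\cS$ is Cohen--Macaulay.

(b) $\Rightarrow$ (a). The ring $\cS$ is unmixed of dimension $d+1$ and $\dim\cT\leq d$, so $\cT=0$.

Thus (a), (b), (c) and $(*)$ are equivalent.

(a) $\Rightarrow$ (e) is trivial.

(e) $\Rightarrow$ (f). Let $\mathbb G\subset\mathbb F$ be the subcomplex spanned by the basis elements of degree $\leq d-2$. By Proposition~\ref{deform}(ii), $\mathbb G_i=0$ for $i\geq d$, and $\mathbb G\to\cS\to0$ is exact in degrees $\leq d-2$.

Let $\cZ'\subset\cZ$ be the subcomplex formed by the terms with $p\leq d-2$. The quotient $\cZ/\cZ'$ is a free module placed in position $d-1$, so $\Ext^d_B(\cZ/\cZ',B)=0$. Together with Proposition~\ref{approx}(i), this shows that the natural map
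$$\alpha:\Ext^d_B(\cS,B)\longrightarrow\Ext^d_B(\cZ',B)$$
is injective.

{\sc Claim.} $\alpha=0$.

Resolve each $Z_p$ with $p\leq d-2$ over $R$, tensor with $B(-p)$ and take iterated mapping cones. This gives a quasi-isomorphism $\mathbb P\to\cZ'$, where $\mathbb P$ is a complex of free $B$-modules in nonnegative positions whose basis elements have degree $\leq d-2$. The augmentation $\mathbb P\to\cS$ lifts to a map of complexes $\mathbb P\to\mathbb G$, because the usual inductive construction requires exactness of $\mathbb G\to\cS\to 0$ only in the degrees of those basis elements. Hence $\alpha$ factors through $H^d(\Hom_B(\mathbb G,B))=0$. This proves the claim.

It follows that $\Ext^d_B(\cZ,B)\simeq\Ext^d_B(\cS,B)=0$.

(f) $\Rightarrow(*)$. If $\fm B$ is associated to $\cS$, then $\cS_{\fm B}$ has projective dimension $d$ over the $d$-dimensional regular local ring $B_{\fm B}$. So $\Ext^d_B(\cS,B)\neq0$, and (f) fails by Proposition~\ref{approx}(i).

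It remains to treat (d). Let $H=H^0_\fm(\cS)$, a finite $k[\yy]$-module. By generic freeness (\cite[Theorem 14.4]{Eis}), there is $0\neq g\in k[\yy]$ such that $\cS_g$ and $(\cS/H)_g$ are free over $k[\yy]_g$. Take any $\lambda\neq 0$ with $g(\lambda)\neq0$, and note that $\cS/(\yy-\lambda)\cS=R/\mathfrak b_\lambda$.

If (a) and (b) hold, the localization of $\cS$ at the maximal ideal $(\fm,\yy-\lambda)$ has depth $d+1$, and the $d$ elements $y_i-\lambda_i$ form a regular sequence on it by flatness. Hence $\depth(R/\mathfrak b_\lambda)_\fm=1$, which gives (d). If $(*)$ fails, then $H$ has positive rank over $k[\yy]$, so $H/(\yy-\lambda)H\neq0$. This module is killed by a power of $\fm$, and it embeds in $R/\mathfrak b_\lambda$ by the flatness of $(\cS/H)_g$. So (d) fails.
\end{proof}

\begin{Remark}
In (b) the symmetric algebra cannot be replaced by the Rees algebra. The rank four counterexample of \cite{NS} satisfies $G_\infty$, and its Rees algebra is Gorenstein, being defined by five Pfaffians.
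\end{Remark}

Under the height hypothesis of \cite[Theorem 3.9]{LORS}, condition (b) follows from $G_\infty$. This recovers part (c) of that theorem for entries of any degrees.

\begin{Corollary}
In {\rm Example~\ref{HB}}, suppose that $\Ht I_{n-d}(\Phi_2)=d$. Then $J$ is of linear type if and only if $I$ satisfies $G_d$, that is, $\mu(I_P)\leq\Ht P$ for all primes $P\supset I$ of height less than $d$.
\end{Corollary}
\begin{proof}
The module $I/J\simeq\coker\Phi_2$ has finite length, so $J$ satisfies $G_\infty$ if and only if $I$ satisfies $G_d$. Assume that this holds. The Buchsbaum--Rim complex of $\Phi_2$ is acyclic (\cite[Section A2.6]{Eis}), so $W$ is generated by the vectors of signed maximal minors of the $(n-d)\times(n-d+1)$ submatrices of $\Phi_2$. By Laplace expansion, $I_1(\yy\cdot\varphi)$ is the ideal of maximal minors of the $(n-d+1)\times(n-1)$ matrix obtained by adding the row $\yy\cdot\Phi_1$ to $\Phi_2$. By Lemma~\ref{dim} this ideal has the generic height $d-1$. Hence it is perfect by the Eagon--Northcott theorem, and (b) holds.
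\end{proof}

\section{Criteria in terms of the Koszul cycles}

\subsection{Three neighboring conditions}

Consider the following conditions, the first of which is the sliding depth condition of \cite{HSV} written in terms of cycles.
\begin{enumerate}
\item[(T)] $\pd Z_p\leq d-1-p$ for $0\leq p\leq d-1$.
\item[(E)] $\Ext_R^{d-p}(Z_p,R)=0$ for $2\leq p\leq d-2$.
\item[(S)] $\Ext^2_R(Z_{d-2},R)=0$.
\end{enumerate}

\begin{Theorem}\label{cycles}
Let $J$ have factorable syzygies and satisfy $G_\infty$. Then:
\begin{enumerate}
\item[{\rm(a)}] {\rm(T)} $\Rightarrow$ {\rm(E)} $\Rightarrow$ $J$ is of linear type $\Rightarrow$ {\rm(S)}. For $d\leq4$ the four conditions are equivalent.
\item[{\rm(b)}] Suppose that $\pd(Z_p)_P\leq d-p$ for all $p\leq d-1$ and all homogeneous primes $P\neq\fm$. This always holds if $d\leq5$. Then $J$ is of linear type if and only if {\rm(E)} holds.
\item[{\rm(c)}] {\rm(T)} holds if and only if $J$ is of linear type and $\cZ$ is acyclic. In that case the Betti numbers of the powers of $J$ are
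$$\beta_i(J^j)=\sum_{p=0}^{j}\binom{j-p+d-1}{d-1}\beta_{i-p}(Z_p).$$
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) The first implication is clear. The other two follow from Proposition~\ref{approx}(ii) and condition (f) of Theorem~\ref{main}. Since $\pd Z_p\leq d-2$ and $Z_0$, $Z_{d-1}$ are free, (T) is automatic for $d\leq3$. For $d=4$ it reduces to $\pd Z_2\leq1$, which is (S).

For the remaining parts, suppose first that $J$ is of linear type. By Proposition~\ref{deform}(ii), $\mathbb F$ is the minimal free resolution of $\cS$ over $B$ and has length at most $d-1$. View $R$ as $B/(\yy)$. The sequence $\yy$ is regular on the terms of $\cZ$, and the differentials of $\cZ$ vanish modulo $(\yy)$. So there is an exact triangle
\begin{equation}\label{triangle}
\mathcal K\otimes^{\mathbf L}_BR\longrightarrow\bigoplus_pZ_p[p]\longrightarrow\mathbb F\otimes_BR\longrightarrow,
\end{equation}
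in which the summand $Z_p[p]$ has degree $p$.

(b) By Proposition~\ref{approx}(iii), the homology of $\mathcal K$ is killed by a power of $\fm$. Hence the first complex in \eqref{triangle} has homology of finite length, in positions $\geq1$, and $\Ext^d_R(-,R)$ vanishes on it. The same functor vanishes on the third complex, which is free of length at most $d-1$. Therefore $\bigoplus_p\Ext^{d-p}_R(Z_p,R)=0$, which gives (E). The converse is in (a). If $d\leq5$ then $\Ht P\leq4$, so reflexivity gives $\pd(Z_p)_P\leq2$. As $Z_{d-1}$ is free, the hypothesis of (b) holds.

(c) If $J$ is of linear type and $\cZ$ is acyclic, then \eqref{triangle} gives
$$\Tor_i^B(\cS,k)_p\simeq\Tor^R_{i-p}(Z_p,k).$$
The left side vanishes for $i\geq d$, whence (T). Also, $\mathbb F_i$ has $\beta_{i-p}(Z_p)$ basis elements of degree $p$, and the formula follows from Proposition~\ref{deform}(ii). Conversely, (T) implies linear type by (a), and acyclicity by Proposition~\ref{approx}(iii).
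\end{proof}

Theorem~\ref{nontame} will show that the bounds $d\leq4$ in (a) and $d\leq5$ in (b) are both sharp.

\subsection{The unmixed part}

For a finite $R$-module $N$ of codimension $\geq2$, let $N^{\un}$ be the quotient of $N$ by its largest submodule of codimension $\geq3$. If $\Ht J=2$ then $(R/J)^\un=R/J^\un$, where $J^\un$ is the intersection of the height two primary components of $J$. A module $M$ satisfies $(S_2)$ if $\depth M_P\geq\min\{2,\dim M_P\}$ for all $P$ in its support. The following lemma is a standard piece of duality.

\begin{Lemma}\label{S2}
Let $\Psi:G_1\to G_0$ be a map of finite free $R$-modules, with kernel $Z$ and with cokernel $N$ of codimension $\geq2$. Then $\Ext^2_R(Z^*,R)=0$ if and only if $N^\un$ satisfies $(S_2)$.
\end{Lemma}
\begin{proof}
Put $Q=\Ext^2_R(N,R)$ and $\widetilde N=\Ext^2_R(Q,R)$. Dualizing gives an exact sequence $0\to G_0^*\to G_1^*\to Z^*\to Q\to0$. So $M=\coker\Psi^*$ has $\pd M\leq1$ and $\Ext^1_R(M,R)=N$. From $0\to M\to Z^*\to Q\to0$ we obtain
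$$0\to\Ext^1_R(Z^*,R)\to N\to\widetilde N\to\Ext^2_R(Z^*,R)\to0.$$
Since $Z^*$ is reflexive, $\Ext^i_R(Z^*,R)$ has codimension $\geq i+2$ for $i>0$. If $a,b$ is a regular sequence annihilating $Q$, then $\widetilde N\simeq\Hom_R(Q,R/(a,b))$. Hence the associated primes of $\widetilde N$ have height two, and $\widetilde N$ satisfies $(S_2)$. It follows that the image of $N$ in $\widetilde N$ is $N^\un$.

If $\Ext^2_R(Z^*,R)=0$, then $N^\un=\widetilde N$ satisfies $(S_2)$. Otherwise let $P$ be a minimal prime of $\Ext^2_R(Z^*,R)$. Then $\Ht P\geq4$ and $\depth\widetilde N_P\geq2$, so $N^\un_P$ has depth one and dimension at least two.
\end{proof}

\begin{Corollary}\label{unmixed}
Let $J$ have factorable syzygies and height two. If $J$ is of linear type, then $R/J^\un$ satisfies $(S_2)$. If $d=4$, then $J$ is of linear type if and only if it satisfies $G_\infty$ and $R/J^\un$ is Cohen--Macaulay.
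\end{Corollary}
\begin{proof}
By \eqref{hull} and Lemma~\ref{S2} with $N=R/J$, condition (S) says that $R/J^\un$ satisfies $(S_2)$. For $d=4$ this ring has dimension two. Now apply Theorem~\ref{cycles}(a).
\end{proof}

\section{Hyperplane arrangements}

\subsection{Preliminaries}

Let $\cA=\{l_1,\ldots,l_n\}$ be a set of pairwise non-proportional linear forms spanning $R_1$, that is, a central arrangement of rank $d$. We may assume that $l_i=x_i$ for $i\leq d$. Put $F=l_1\cdots l_n$ and $J=J_F=(\partial F/\partial x_1,\ldots,\partial F/\partial x_d)$. Throughout this section $\operatorname{char}k\nmid n$, so $F\in J_F$ and $\Ht J_F=2$. Our general reference is \cite{OT}.

A \emph{flat} $X\subset\cA$ is the set of all the $l_j$ lying in some subspace of $R_1$, and its \emph{rank} is the dimension of its span. A nonempty flat is \emph{connected} if it is not the union of two nonempty subsets with independent spans. Every flat is a union of connected flats with independent spans. We call the characteristic \emph{good} for $\cA$ if $|X|\neq 0$ in $k$ for every connected flat $X$. Characteristic zero is always good.

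\begin{Lemma}\label{Ginfty}
$J_F$ satisfies $G_\infty$ if and only if the characteristic is good for $\cA$.
\end{Lemma}
\begin{proof}
Let $P\supset J_F$ be a prime. Then $X=\cA\cap P$ is a nonempty flat of rank $c\leq\Ht P$. Let $F_X$ be the product of its members, and choose coordinates in which $F_X$ involves only $c$ variables. As $F\in J_F$ and $F/F_X\notin P$, the ideal $(J_F)_P$ is generated by $F_X$ and its $c$ partial derivatives. In good characteristic, Euler's formula in the variables of one connected component of $X$ shows that $F_X$ is superfluous. So $\mu((J_F)_P)\leq c$.

Conversely, let $X$ be a connected flat of rank $c$ with $|X|=0$ in $k$, and let $P$ be the prime generated by $X$. Let $\theta$ be a derivation in the $c$ variables with $\theta(F_X)\in(F_X)$. Then $l$ divides $\theta(l)$ for every $l\in X$. If $\theta$ has constant coefficients, this forces $\theta=0$. If $\theta$ has linear coefficients, every $l\in X$ is an eigenvector of $\theta$. By connectedness there is a single eigenvalue $\gamma$, and $\theta(F_X)=\gamma|X|F_X=0$. Thus the partial derivatives of $F_X$ are linearly independent and $F_X$ is not in the ideal they generate. Hence $\mu((J_F)_P)=c+1>\Ht P$.
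\end{proof}

Let $K\subset k^n$ be the space of linear relations among the $l_j$, and let $K^\vee$ be its dual. Let $e_j\in K^\vee$ be the $j$th coordinate function and define
\begin{equation}\label{Psi}
\Psi:R^n\to R\otimes_kK^\vee,\qquad (g_1,\ldots,g_n)\mapsto\sum_jg_jl_j\otimes e_j.
\end{equation}
A vector $g$ lies in $D:=\ker\Psi$ exactly when some derivation $\theta$ has $\theta(l_j)=g_jl_j$ for all $j$. So $D$ is the module of logarithmic derivations, and $\theta(F)=F\sum g_j$. Set
$$G=\Big\{g\in R^n:\sum g_j=0\Big\},\qquad W=D\cap G,\qquad\Phi(g)=(x_1g_1,\ldots,x_dg_d).$$
Every derivation killing $F$ is logarithmic, so these data satisfy Definition~\ref{factor}. Moreover $R^n=G\oplus R(1,\ldots,1)$ and $D=W\oplus R(1,\ldots,1)$. Hence $D\simeq Z_1\oplus R$ and $\cS'=\Sym_R(R^n/D)$. The ideal generated by $D$ in $\Sym_R(R^n)$ is the \emph{logarithmic ideal} of \cite{CDFV}. In \cite{KKMSW}, $\cA$ is called \emph{gentle} when this ideal is prime.

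The modules of logarithmic forms are
$$\Omega^q(\cA)=\{\omega\in F^{-1}\Omega_R^q:\ dF\wedge\omega\in\Omega^{q+1}_R\},$$
and $\cA$ is \emph{tame} if $\pd\Omega^q(\cA)\leq q$ for all $q$. Let $\iota$ be contraction with the Euler derivation and let $\varepsilon$ be multiplication by $dF/F$. Put $\Omega^q_0=\Omega^q(\cA)\cap\ker\iota$. Since $\iota^2=\varepsilon^2=0$ and $\iota\varepsilon+\varepsilon\iota=n$, the map $\varepsilon$ identifies $\Omega_0^q$ with $\Omega^{q+1}(\cA)\cap\ker\varepsilon$. Using the self-duality of the Koszul complex, one obtains the well-known isomorphisms
\begin{equation}\label{forms}
\Omega^q(\cA)\simeq\Omega_0^q\oplus\Omega_0^{q-1},\qquad\Omega^q_0\simeq Z_{d-1-q}.
\end{equation}
In particular, $\cA$ is tame if and only if (T) holds.

\subsection{The characterization}

\begin{Theorem}\label{arr} {\rm($\operatorname{char}k\nmid n$)}
Let $\cA$ be a central arrangement of $n$ hyperplanes and rank $d$. If the characteristic is not good for $\cA$, then $J_F$ is not of linear type. If it is good, the following hold.
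\begin{enumerate}
\item[{\rm(a)}] These conditions are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $J_F$ is of linear type.
\item[{\rm(ii)}] $\Sym_R(J_F)$ is Cohen--Macaulay.
\item[{\rm(iii)}] The logarithmic ideal of $\cA$ is Cohen--Macaulay.
\item[{\rm(iv)}] For a general linear form $l$, the ideal $\{\theta(l):\theta\in\operatorname{Der}_k(R),\ \theta(F)=0\}$ is saturated.
\item[{\rm(v)}] $\Sym_R^j(J_F)\to J_F^j$ is an isomorphism for all $j\leq d-2$.
\end{enumerate}
They imply that $\cA$ is gentle and that $R/J_F^\un$ satisfies $(S_2)$.
\item[{\rm(b)}] If $\Ext_R^{q+1}(\Omega^q_0,R)=0$ for $1\leq q\leq d-3$, then $J_F$ is of linear type. The converse holds if $d\leq5$, or if every flat $X\neq\cA$ is a tame arrangement.
\item[{\rm(c)}] If $d=4$, then $J_F$ is of linear type if and only if $\cA$ is tame, if and only if $R/J_F^\un$ is Cohen--Macaulay.
\end{enumerate}
\end{Theorem}
\begin{proof}
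The first assertion and (a) follow from Lemma~\ref{Ginfty}, Theorem~\ref{main} and Corollary~\ref{unmixed}. By \eqref{forms}, the vanishing in (b) is condition (E). For a prime $P\neq\fm$ one has $\Omega^q(\cA)_P=\Omega^q(X)_P$, where $X=\cA\cap P\neq\cA$. So tameness of these flats gives $\pd(Z_p)_P\leq d-1-p$, and (b) follows from Theorem~\ref{cycles}(a),(b). Part (c) follows from Theorem~\ref{cycles}(a) and Corollary~\ref{unmixed}.
\end{proof}

\begin{Remark}
The restriction on the characteristic matters already in rank three: for $F=xy(x+y)z$ in characteristic $3$, the ideal $J_F$ is not of linear type. The Cohen--Macaulay property of $R/J_F^\un$ has been studied by Migliore, Nagel and Schenck (\cite{MNS}). By (c), each arrangement of rank four for which it fails is a counterexample to the linear type conjecture, and in characteristic zero there are no others of that rank.
\end{Remark}

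\subsection{Rank four}

For a flat $X$, let $K_X\subset K$ be the space of relations among its members. These are the relation spaces used by Brandt and Terao (\cite{BT}) in the study of freeness.

\begin{Proposition}\label{test}
Let $d=4$ and let the characteristic be good. Let $X$ run over the flats of rank two, and suppose that the sum $\sum_{X\subset Y}K_X$ is direct for each flat $Y$ of rank three. Then $J_F$ is of linear type if and only if the whole sum $\sum_XK_X$ is direct.
\end{Proposition}
\begin{proof}
For any flat $Y$ put $N_Y=(R\otimes_kK_Y^\vee)/\sum_{l_j\in Y}R\,(l_j\otimes e_j)$. Then $N:=N_\cA$ is the cokernel of \eqref{Psi}. If $Y$ has rank at most one, then $N_Y=0$. If $X$ has rank two, then $N_X$ is extended from a module of finite length over a polynomial ring in two variables, so it is zero or Cohen--Macaulay of dimension two. Restriction of functionals defines a map
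$$\rho:N\longrightarrow\bigoplus_XN_X.$$

Let $P$ be a prime and $Y=\cA\cap P$. Inverting $l_j$ kills $e_j$, and $K_Y^\vee$ is the quotient of $K^\vee$ by the $e_j$ with $l_j\notin Y$. Hence $N_P=(N_Y)_P$. Likewise $(N_X)_P=0$ unless $X\subset Y$. It follows that $N$ has codimension $\geq2$ and that $\rho_P$ is an isomorphism when $\Ht P\leq2$. So the image of $\rho$ is $N^\un$.

Moreover, $\rho\otimes k(P)$ is obtained from the dual of $\bigoplus_{X\subset Y}K_X\to K_Y$ by extending scalars. By Nakayama's lemma, $\rho_P$ is surjective if and only if $\sum_{X\subset Y}K_X$ is direct. The hypothesis thus says that $\coker\rho$ has finite length. Therefore $N^\un$ satisfies $(S_2)$ if and only if $\coker\rho=0$, that is, if and only if $\sum_XK_X$ is direct.

Finally, $\ker\Psi=D$, and $D^*\simeq Z_2\oplus R$ by \eqref{hull}. By Lemma~\ref{S2}, $N^\un$ satisfies $(S_2)$ if and only if (S) holds. Theorem~\ref{cycles}(a) completes the proof.
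\end{proof}

\begin{Example}
The arrangement of \cite{NS} is
$$xyzw(w+y)(w+z)(w-x+y)(w-x+z)(w-x+y+z).$$
It has six dependent triples, while $\dim K=5$. Each form lies in exactly two triples, and the triples meet in the pattern of the complete bipartite graph on $3+3$ vertices. So a dependence among the six relations must involve all of them, and cannot occur inside a flat of rank three. Proposition~\ref{test} shows, without computing a resolution, that $J_F$ is not of linear type.
\end{Example}

\begin{Theorem}\label{petersen} {\rm($\operatorname{char}k=0$)}
There are two arrangements of $15$ hyperplanes and rank four with isomorphic intersection lattices such that the Jacobian ideal of one is of linear type and that of the other is not. The first is tame and the second is not.
\end{Theorem}
\begin{proof}
Let $\Gamma=(V,E)$ be the Petersen graph. It is connected and cubic, with $10$ vertices, $15$ edges and girth $5$. Orient each edge $e$ from $e^-$ to $e^+$. For $t\in(k\setminus\{0\})^E$ define
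$$\delta_t:k^V\to k^E,\qquad\delta_t(c)_e=t_ec_{e^+}-c_{e^-}.$$
We use two values of $t$, namely $t=\mathbf 1=(1,\ldots,1)$ and a general $t$. The kernel of $\delta_{\mathbf 1}$ consists of the constants. For general $t$, if $\delta_t(c)$ vanishes on the edges of a cycle then $c$ vanishes on its vertices. In particular $\delta_t$ is then injective. So $U_t=\coker\delta_t$ has dimension $6$ or $5$, respectively.

Choose a general linear surjection $U_t\to R_1\simeq k^4$, and let $\cA_t$ consist of the images of the $15$ basis vectors of $k^E$. A set of at most four edges is dependent in $\cA_t$ if and only if it is dependent in $U_t$.

{\sc Claim.} For both values of $t$, a set $C$ of at most four edges is dependent in $U_t$ if and only if $\Gamma\setminus C$ is disconnected.

The set $C$ is dependent exactly when it contains the support of some nonzero $\delta_t(c)$. Suppose that $\Gamma\setminus C$ is connected and that $\delta_t(c)$ vanishes off $C$. If $t=\mathbf 1$, then $c$ is constant. If $t$ is general, then $c=0$, because $\Gamma\setminus C$ has at least $11$ edges and so contains a cycle. In both cases $\delta_t(c)=0$, so $C$ is independent.

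Suppose that $\Gamma\setminus C$ is disconnected. Then $C$ contains all the edges leaving some set $V'$ of $s$ vertices, with $1\leq s\leq5$. Because of the girth, $V'$ spans at most $s-1$ edges if $s\leq4$, and at most $5$ edges if $s=5$. So at least $\min\{s+2,5\}$ edges leave $V'$. Hence $V'$ is a single vertex or a pair of adjacent vertices. In either case there is $c$ supported on $V'$ such that the support of $\delta_t(c)$ is exactly the set of edges leaving $V'$. This proves the claim.

So the two arrangements consist of $15$ distinct hyperplanes and have the same matroid. The dependent triples are the ten stars of the vertices, any two of which share at most one edge. These are therefore the only flats $X$ of rank two with $K_X\neq0$. For the star of $v$, the space $K_X$ is spanned by the image under $\delta_t$ of the basis vector of $v$.

For general $t$ these ten vectors are independent, so $J_F$ is of linear type by Proposition~\ref{test}. For $t=\mathbf1$ they satisfy exactly one dependence, which involves all ten. The ten stars cover $E$, so they do not lie in a flat of rank three. Proposition~\ref{test} applies again and shows that $J_F$ is not of linear type. The assertion on tameness follows from Theorem~\ref{arr}(c).
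\end{proof}

\subsection{Rank five and beyond}

We need three known facts. Here $\cB^H$ is the restriction of an arrangement $\cB$ to one of its hyperplanes $H$, and derivations are graded by the degree of their coefficients.
\begin{enumerate}
\item[(1)] (Edelman--Reiner \cite{ER}) In characteristic zero, the arrangement $\cB$ of the $21$ forms $x_1,\ldots,x_5$ and $x_1\pm x_2\pm x_3\pm x_4\pm x_5$ is free with exponents $(1,5,5,5,5)$. If $H$ is one of the last $16$ hyperplanes, which are permuted transitively by sign changes, then $\cB^H$ has $15$ hyperplanes and is not free.
\item[(2)] (Terao, see \cite[Chapter 4]{OT}) If $\cB$ and $\cB\setminus\{H\}$ are both free, so is $\cB^H$.
\item[(3)] (Abe \cite[Theorem 1.4]{Abe}) Suppose that $\cB$ is free with exponents $(d_i)$ and that $\cA=\cB\setminus\{H\}$ is not free. Put $b=|\cA|-|\cB^H|$. Then the module $D$ of logarithmic derivations of $\cA$ has minimal free resolution
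$$0\to R(-b-1)\to R(-b)\oplus\bigoplus_iR(-d_i)\to D\to0.$$
\end{enumerate}

The arrangement in (1) is a standard source of counterexamples; see also \cite[Example 3.14]{AM}.

\begin{Theorem}\label{nontame} {\rm($\operatorname{char}k=0$)}
Let $\cA_5$ be obtained from the arrangement $\cB$ in {\rm(1)} by deleting $x_1+\cdots+x_5$. For $d\geq5$ let $\cA_d=\cA_5\cup\{x_6,\ldots,x_d\}$. Then:
\begin{enumerate}
\item[{\rm(a)}] The Jacobian ideal of $\cA_d$ is of linear type, and its logarithmic ideal is prime and Cohen--Macaulay.
\item[{\rm(b)}] $\cA_d$ is not tame.
\item[{\rm(c)}] For $d\geq6$, condition {\rm(E)} fails for $\cA_d$.
\end{enumerate}
In particular, a gentle arrangement need not be tame.
\end{Theorem}
\begin{proof}
First let $d=5$, and let $H$ be the deleted hyperplane. By (1) and (2), $\cA_5$ is not free. Apply (3), with $b=20-15=5$, and remove the Euler summand. This gives a minimal resolution
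$$0\to R(-6)\stackrel{v}{\longrightarrow}R(-5)^5\to Z_1\to0,$$
where $v$ is a column of five linear forms.

{\sc Claim.} The entries of $v$ generate $\fm$.

Their zero set is a linear subspace $\Lambda\subset k^5$, namely the locus where $Z_1$ is not free. It lies in $H$, because $\cA_5$ agrees with the free arrangement $\cB$ off $H$. It has codimension at least three, because $Z_1$ is reflexive. It is stable under permutations of the coordinates, because $\cA_5$ is. Since $H$ is an irreducible representation of the symmetric group, $\Lambda=0$. This proves the claim.

So $(\bigwedge^\bullet R^5,\,v\wedge-)$ is the Koszul resolution of $k$. For $1\leq p\leq3$, the module
$$\textstyle\bigwedge^pZ_1=\coker\big(v\wedge-:\bigwedge^{p-1}R^5\to\bigwedge^pR^5\big)$$
is the $(5-p)$th syzygy module of $k$. It is reflexive, hence isomorphic to $Z_p$ by \eqref{hull}. Thus, for $i>0$,
$$\Ext^i_R(Z_p,R)\simeq\Ext_R^{i+5-p}(k,R),$$
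which is nonzero exactly when $i=p$. In particular $\Ext^3_R(Z_2,R)=\Ext^2_R(Z_3,R)=0$. This is (E), so $J_F$ is of linear type by Lemma~\ref{Ginfty} and Theorem~\ref{cycles}(a). On the other hand, $\Ext^3_R(Z_3,R)\neq0$.

Now pass from any arrangement of $n$ hyperplanes, with form $F$, to the one with form $Fw$, where $w$ is a new variable. Mark the new objects with $+$. In a derivation killing $Fw$, the coefficient of $\partial/\partial w$ is divisible by $w$. It follows that
$$Z_1^+=(Z_1\otimes_RR[w])\oplus R[w]\cdot\Big(\sum_ix_i\frac{\partial}{\partial x_i}-nw\frac{\partial}{\partial w}\Big).$$
Hence $\cS^+=\cS[w,y_0]/(\sum x_iy_i-nwy_0)$, where $y_0$ is the new presentation variable. If $\cS$ is a Cohen--Macaulay domain, then $\cS^+$ is Cohen--Macaulay. So (a) follows by induction on $d$ from Theorem~\ref{arr}(a).

By \eqref{hull}, $Z_p^+\simeq(Z_p\oplus Z_{p-1})\otimes_RR[w]$. Therefore, for $3\leq p\leq d-2$, the $p$th cycle module of $\cA_d$ has as a direct summand the extension of the third cycle module of $\cA_5$. So $\Ext^3_R(Z_p,R)\neq0$ for $\cA_d$ in this range of $p$. Taking $p=d-2$ shows that (T) fails, which is (b). For $d\geq6$, taking $p=d-3$ gives (c).
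\end{proof}

\end{document}
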